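\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of the Tight Completion-Time Bounds\\
for Dominant Resource Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dominant Resource Fairness (DRF) divides $D$ resources among jobs without
knowing their sizes. Blue, Im, and Lindermayr recently showed that its
competitive ratio for the $\ell_q$ norm of completion times is
$\Theta(\min\{qD^{1/(q+1)},D\})$. Their proof rests on two dual fittings
of a linear program, together with separate reductions for rate caps,
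release times, and the later rounds of the allocation procedure.

We give a short, elementary proof of the whole theorem. A job that DRF
finishes much later than the optimum must be large, and the optimum has
room for only a few large jobs. Integrating the resulting count over time
gives the upper bounds, directly for DRF with arbitrary caps and release
times. We also simplify the matching lower bound.
\end{abstract}

\section{Introduction}

In \emph{multidimensional scheduling}, jobs compete for $D$ divisible
resources, and each job consumes them in its own fixed proportions.
\emph{Dominant Resource Fairness} (DRF), due to Ghodsi et
al.~\cite{GZH11}, is a standard policy for this setting. It measures a job
by the largest share it holds of any resource and makes these shares
max-min fair. Job sizes play no role in the allocation, so DRF is
\emph{nonclairvoyant}.

Blue, Im, and Lindermayr~\cite{BIL26} determined how far DRF can fall
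behind an optimal offline schedule, for every $\ell_q$ norm of completion
times. Theirs is the only proof that we know of, and it has several
layers. A coupling replaces DRF by a monotone variant, \emph{one-shot
DRF}. A virtual instance removes release times, and fractional job masses
account for rate caps. Times are then classified as heavy or light, and
each class gets its own dual solution to a continuous-time linear program,
one of them built on a geometric partition of the schedule. We address
the following question:
\begin{quote}
\emph{Can the tight bound be obtained by comparing DRF with the optimal
schedule directly?}
\end{quote}

\subsection{Our Results}

We show that it can. Our result is a self-contained proof of the main
theorem of~\cite{BIL26} (Theorem~2 and Corollary~2 there).

\begin{theorem}\label{thm:main}
Let $D\geq1$ be an integer and $q\geq1$ a real number. For the $\ell_q$
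norm of completion times, with arbitrary demands, rate caps, and release
times, the competitive ratio $\rho$ of either full DRF or one-shot DRF
satisfies
\[
  \frac1{32}\min\bigl\{qD^{1/(q+1)},\,D\bigr\}
  \;\leq\;\rho\;\leq\;
  \min\bigl\{22\,qD^{1/(q+1)},\,4D+2\bigr\}.
\]
The lower bound needs only zero release times and unit caps, and for
one-shot DRF only binary demands.
\end{theorem}

Thus $\rho=\Theta(\min\{qD^{1/(q+1)},D\})$ with absolute constants, with
or without release times. For total completion time this is
$\Theta(\sqrt D)$. The constants $1/32$ and $22$ replace $1/40$ and $144$
in~\cite{BIL26}, and the term $4D+2$ is the same.

\paragraph{Constants for total completion time.}
The paper~\cite{BIL26} also refines the constants for $q=1$.
Appendix~\ref{app:total}, which Theorem~\ref{thm:main} does not use,
recovers its bound $4\sqrt D+1$ for zero release times and lowers its bound
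for arbitrary release times from $8\sqrt D+2$ to $4\sqrt{2D}+1$. We do not
revisit its other refinements of constants, such as the lower bound
$1+\sqrt D$ and the upper bounds for $D=2,3$.

\subsection{Overview of the Analysis}

\paragraph{Late jobs are large, so there are few of them.}
Let $c(t)$ be the largest total demand that the jobs unfinished by DRF at
time $t$ place on one resource. This function is nonincreasing, and every
active job below its cap has rate at least $1/c(t)$. Take a job that the
optimum completes by time $s$ and that DRF has not completed by time $t+h$,
where $s<\min\{t,h\}$. Since the optimum is done with it so early, it was
released before $t$, and its cap would let it finish in less than $h$ time.
Hence its size is at least $h/c(t)$. By time $s$ the optimum has had only
$s$ units of each resource, so
\[
  c(t+h)\leq N^*(s)+\frac sh\,c(t),
\]
where $N^*(s)$ is the number of jobs that the optimum has yet to complete.

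\paragraph{From counts to norms.}
We take $t=qh$ and integrate. If $s/h$ is a small constant, the last term
is absorbed by the left side, and we obtain a bound on $c$ in terms of the
optimum. The same count, summed over the resources, then bounds the cost
of DRF. A different lower bound on the size of a late job gives the
$O(D)$ bound.

\paragraph{The lower bound.}
In our instance each job needs just one resource, apart from demands
$\varepsilon\to0$ that force DRF to run all jobs at one rate. The
comparison schedule treats the resources as separate machines.

\subsection{Other Related Work}

We take the model and several ingredients from~\cite{BIL26}. These are the
use of congestion together with the capacities of one resource and of all
resources, the inclusion of unreleased jobs to obtain monotonicity, and the
comparison with Round Robin in~\eqref{eq:rr}. Geometric job classes and
small extra demands also appear in their lower bound. What is new here is
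the counting argument that replaces the dual fittings and reductions, and
the leaner instance.

Observation~\ref{obs:bottleneck} is a form of the classical bottleneck
property of max-min fairness~\cite[Section~6.5]{BeG92}. Integrating a tail
inequality and absorbing a small multiple of the unknown is the
good-$\lambda$ method of Burkholder and Gundy~\cite{BuG70,Bur73}. We use
these ideas but no theorem from those sources.

For Round Robin on one machine, see Motwani, Phillips, and
Torng~\cite{MPT94} and, for $\ell_q$ norms, Moseley and Vardi~\cite{MV22}.
A different rule, Proportional Fairness, is $O(1)$-competitive for total
weighted completion time in every dimension~\cite{IKM18,JLM26}. Recent
work on scheduling under general packing constraints includes
\cite{JLZ26a,JLZ26b}.

\subsection{Organization of the Paper}

Section~\ref{sec:model} gives the definitions and the one property of DRF
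that our upper bounds use. Section~\ref{sec:norms} proves
Theorem~\ref{thm:main}. Appendix~\ref{app:total} sharpens the constants
for $q=1$.

\section{Model and Algorithms}\label{sec:model}

\subsection{Multidimensional Scheduling}

There are $n$ jobs and $D$ resources of capacity one. Job $j$ is described
by a size $p_j>0$, a release time $r_j\geq0$, a cap $u_j>0$, and demands
$a_{jd}\in[0,1]$ with $\max_d a_{jd}=1$. In particular,
$\sum_d a_{jd}\geq1$. A schedule chooses rates $x_j(t)\in[0,u_j]$ with
$\sum_j a_{jd}x_j(t)\leq1$ for all $d$ and $t$. The completion time $C_j$
is the first time with $\int_{r_j}^{C_j}x_j(t)\dd t=p_j$. Job $j$ is
\emph{active} during $[r_j,C_j)$ and has rate zero at all other times.

The objective is $(\sum_j C_j^q)^{1/q}$. Its value is $\alg$ for the
algorithm and $\opt$ for an optimal schedule. The \emph{competitive ratio}
is the supremum of $\alg/\opt$ over all instances with $D$ resources.

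\subsection{Dominant Resource Fairness and One-Shot DRF}

Both algorithms compute their rates from the current set $A$ of active
jobs. \emph{Full DRF} raises all rates from zero at a common speed. It
freezes a job when the job reaches its cap or a resource on which it has
positive demand becomes tight, and it stops when all jobs are frozen.
\emph{One-shot DRF} sets $x_j=\min\{u_j,\lambda\}$ for $j\in A$, with the
largest $\lambda\in(0,\infty]$ that respects the capacities. Under either
rule an active job has rate at least $\min\{u_j,1/n\}$, so all jobs
complete.

Call job $j$ \emph{throttled} if it is active and $x_j<u_j$.

\begin{observation}\label{obs:bottleneck}
Under either algorithm, if job $j$ is throttled, then some resource $d$
satisfies
\[
  \sum_{i\in A}a_{id}\min\{x_i,x_j\}=1.
\]
\end{observation}

\begin{proof}
Full DRF freezes $j$ because some resource is tight, and at that moment
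each $i\in A$ has rate $\min\{x_i,x_j\}$. Under one-shot DRF,
$x_j=\lambda<\infty$, so $\min\{x_i,x_j\}=x_i$ for all $i\in A$, and some
resource is tight by the maximality of $\lambda$.
\end{proof}

From now on, ``DRF'' means either algorithm.

\section{Minimizing \texorpdfstring{$\ell_q$}{lq} Norms}\label{sec:norms}

We first prove a counting lemma and then apply it once for each upper
bound. Propositions~\ref{prop:q}, \ref{prop:D}, and~\ref{prop:lower}
together give Theorem~\ref{thm:main}.

\subsection{Notation and Setup}

Fix an instance. Let $C_j$ and $C_j^*$ be the completion times under DRF
and in an optimal schedule, and let $x_j(t)$ be the rates of DRF. Define
\[
  N(t):=|\{j:C_j>t\}|,\qquad
  N^*(t):=|\{j:C_j^*>t\}|,\qquad
  c(t):=\max_{d}\sum_{j:\,C_j>t}a_{jd}.
\]
These functions include unreleased jobs. They are nonincreasing, bounded,
and eventually zero. The sum in Observation~\ref{obs:bottleneck} is at most
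$c(t)x_j(t)$, so
\begin{equation}\label{eq:rate}
  x_j(t)\geq 1/c(t)\qquad\text{whenever $j$ is throttled at time $t$.}
\end{equation}

About the optimal schedule we need only that, for all $j$, $d$, and
$s\geq0$,
\begin{equation}\label{eq:opt}
  r_j+\frac{p_j}{u_j}\leq C_j^*,\qquad
  \sum_{i:\,C_i^*\leq s}a_{id}\,p_i\leq s,\qquad
  \sum_{i:\,C_i^*\leq s}p_i\leq Ds.
\end{equation}
The first two inequalities hold by feasibility, and the third follows by
summing the second over~$d$.

Call job $j$ \emph{$(s,T)$-late} if $C_j^*\leq s$ and $C_j>T$.

\begin{lemma}[Counting]\label{lem:count}
Let $s,T>0$ and $b\geq0$. If $bp_j\geq s$ for every $(s,T)$-late job $j$,
then
\[
  c(T)\leq N^*(s)+b\qquad\text{and}\qquad N(T)\leq N^*(s)+Db.
\]
\end{lemma}

\begin{proof}
Let $S$ be the set of late jobs. By~\eqref{eq:opt}, every resource $d$ has
$\sum_{j\in S}a_{jd}\leq\frac bs\sum_{j\in S}a_{jd}p_j\leq b$. Summing over
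$d$ gives $|S|\leq Db$. At most $N^*(s)$ other jobs have $C_j>T$, and each
adds at most one to $N(T)$ and to the demand on any resource.
\end{proof}

\subsection{An Upper Bound Depending on \texorpdfstring{$q$}{q}}

We bound the size of a late job by the work it receives in one time window.

\begin{lemma}\label{lem:window}
For all real $s>0$ and $k>1$,
\[
  c\bigl((q+1)ks\bigr)\leq N^*(s)+\frac1k\,c(qks)
  \qquad\text{and}\qquad
  N\bigl((q+1)ks\bigr)\leq N^*(s)+\frac Dk\,c(qks).
\]
\end{lemma}

\begin{proof}
Put $t:=qks$ and let $j$ be $(s,t+ks)$-late. Since $r_j\leq s\leq t$, the
job is active throughout $[t,t+ks]$. By~\eqref{eq:rate} and the
monotonicity of $c$,
\[
  p_j\geq ks\cdot\min\{u_j,1/c(t)\}.
\]
By~\eqref{eq:opt} we have $p_j\leq su_j<ksu_j$, so the minimum must be
$1/c(t)$. Hence Lemma~\ref{lem:count} applies with $b=c(t)/k$.
\end{proof}

To pass to norms, write $I(f):=\int_0^\infty qs^{q-1}f(s)\dd s$. Then
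$I(N)=\alg^q$ and $I(N^*)=\opt^q$. For $\theta>0$, replacing $f(s)$ by
$f(\theta s)$ divides $I(f)$ by $\theta^q$.

\begin{proposition}\label{prop:q}
On every instance, $\alg\leq22\,qD^{1/(q+1)}\cdot\opt$.
\end{proposition}

\begin{proof}
Let $\gamma:=(1+1/q)^q\in[2,e)$. Apply $I$ to both inequalities of
Lemma~\ref{lem:window} and multiply by $((q+1)k)^q$. For every $k>1$, this
gives
\[
  I(c)\leq\bigl((q+1)k\cdot\opt\bigr)^q+\frac{\gamma}{k}\,I(c)
  \qquad\text{and}\qquad
  \alg^q\leq\bigl((q+1)k\cdot\opt\bigr)^q+\frac{\gamma D}{k}\,I(c).
\]
Since $I(c)$ is finite, the first inequality with $k=2\gamma$ yields
\begin{equation}\label{eq:congestion}
  I(c)\leq2\bigl(2\gamma(q+1)\cdot\opt\bigr)^q.
\end{equation}
In the second, take $k=2\gamma\delta$ with $\delta:=D^{1/(q+1)}$, so that
$\gamma D/k=\delta^q/2$. By~\eqref{eq:congestion},
\[
  \alg^q\leq2\bigl(2\gamma(q+1)\delta\cdot\opt\bigr)^q.
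\]
The claim follows because $2^{1/q}\cdot2\gamma(q+1)\leq8eq<22q$.
\end{proof}

\subsection{An Upper Bound Independent of \texorpdfstring{$q$}{q}}

Now we bound the size of a late job by charging its delay to the work done
on all jobs.

\begin{proposition}\label{prop:D}
On every instance, $\alg\leq2^{1/q}(2D+1)\cdot\opt\leq(4D+2)\cdot\opt$.
\end{proposition}

\begin{proof}
Let $H_j$ be the set of times at which job $j$ is throttled, and let
$|H_j|$ be its length. During the rest of $[0,C_j)$ the job is unreleased
or runs at its cap, which lasts at most $r_j+p_j/u_j\leq C_j^*$ in total.
On $H_j$, Observation~\ref{obs:bottleneck} gives
$\sum_i\min\{x_i(t),x_j(t)\}\geq1$. Integrating, we get
\begin{equation}\label{eq:rr}
  C_j-C_j^*\leq|H_j|\leq\sum_{i=1}^n\min\{p_i,p_j\}.
\end{equation}
Fix $s>0$. By~\eqref{eq:opt}, the terms with $C_i^*\leq s$ add up to at most
$Ds$. The others add up to at most $N^*(s)p_j$. So every
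$(s,(2D+1)s)$-late job satisfies $2Ds\leq Ds+N^*(s)p_j$.
Lemma~\ref{lem:count} therefore applies with $b=N^*(s)/D$ and gives
\[
  N\bigl((2D+1)s\bigr)\leq2N^*(s).
\]
Applying $I$ yields $\alg^q\leq2(2D+1)^q\,\opt^q$.
\end{proof}

\subsection{Lower Bound}

We use a few crowded resources to hold back one job on every resource.

\begin{proposition}\label{prop:lower}
The competitive ratio of DRF is at least
$\frac1{32}\min\{qD^{1/(q+1)},D\}$, even if $r_j=0$ and $u_j=1$ for all
$j$. For one-shot DRF, binary demands suffice.
\end{proposition}

\begin{proof}
\emph{Instance.}
Let $K:=\lfloor D^{1/(q+1)}\rfloor$, $L:=\min\{\lfloor q\rfloor,D\}$, and
$\varepsilon\in(0,1)$. Each job has release time zero, cap one, demand one
on its \emph{home} resource, and demand $\varepsilon$ on all others. Every
resource is home to one \emph{base job} of size one. For $h=1,\dots,L$,
resource $h$ is also home to $K2^{h-1}$ \emph{extra jobs} of size
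$2^{1-h}$.

\emph{Schedule of DRF.}
All caps are equal and all demands are positive, so full DRF freezes all
jobs at once. Thus both algorithms run all unfinished jobs at a common
rate. For one-shot DRF this also holds when $\varepsilon=0$. While the
work received by each unfinished job lies in $[2^{-h},2^{1-h})$, the extra
jobs of resource $h$ are unfinished, and so the common rate is at most
$2^{1-h}/K$. Crossing each of these $L$ ranges takes time at least $K/2$.
Hence all $D$ base jobs complete at time $LK/2$ or later, and
$\alg\geq D^{1/q}LK/2$.

\emph{Comparison schedule.}
Let each resource run its own jobs one after another at rate one, starting
with its base job. The base jobs complete at time one, and the $K(2^L-1)$
extra jobs complete by time $K+1\leq2K$. The sum of $q$th powers is at most
\[
  D+K(2^L-1)(2K)^q\leq D+(2^q-1)2^qD\leq4^qD.
\]
At most $D$ jobs run at once, so slowing this schedule by a factor of
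$1+\varepsilon D$ makes it feasible. Thus
$\opt\leq4(1+\varepsilon D)D^{1/q}$.

\emph{Bounding the ratio.}
Letting $\varepsilon\to0$ shows that the competitive ratio is at least
$LK/8$. If $q\leq D$, then $LK\geq qD^{1/(q+1)}/4$. Otherwise
$LK\geq D$.
\end{proof}

\section{Conclusion}

Both upper bounds for DRF come from counting the jobs that the optimum
finishes early and DRF finishes late. Caps and release times enter only
through the inequality $r_j+p_j/u_j\leq C_j^*$. The algorithm enters only
through Observation~\ref{obs:bottleneck}, so the upper bounds hold for
every schedule with that property. We have not determined the best
constants.

\section*{Methods and AI Use}

The proofs and text of this paper were produced by Claude, an AI model,
working from~\cite{BIL26}.

\appendix

\section{Sharper Constants for Total Completion Time}\label{app:total}

This appendix is not needed for Theorem~\ref{thm:main}. It combines
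Section~\ref{sec:norms} with the Cauchy--Schwarz and area arguments
of~\cite[Section~3]{BIL26}.

\begin{proposition}
For $q=1$, DRF satisfies $\alg\leq(4\sqrt{2D}+1)\cdot\opt$. If all release
times are zero, then $\alg\leq(4\sqrt D+1)\cdot\opt$.
\end{proposition}

\begin{proof}
Integrals over $t$ range over $[0,\max_jC_j)$, where $c(t)\geq1$. Let
$m(t)$ be the number of throttled jobs. By~\eqref{eq:rate}
and~\eqref{eq:opt},
\[
  \int\frac{m(t)^2}{c(t)}\dd t
  =\sum_{i,j}\int_{H_i\cap H_j}\frac{\mathrm{d}t}{c(t)}
  \leq\sum_{i,j}\min\{p_i,p_j\}
  \leq2\sum_j\sum_{i:\,C_i^*\leq C_j^*}p_i
  \leq2D\cdot\opt.
\]
The first inequality of~\eqref{eq:rr} and Cauchy--Schwarz now give
\[
  \alg-\opt\leq\int m(t)\dd t\leq\sqrt{2D\cdot\opt\cdot I(c)}.
\]
For $q=1$, inequality~\eqref{eq:congestion} reads $I(c)\leq16\,\opt$,
which proves the first claim.

For zero release times it suffices to show $I(c)\leq8\,\opt$. Put
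$\sigma(t):=\int_0^t\mathrm{d}\tau/c(\tau)$. Fix $t,y>0$ with
$c(t)\geq2y$, and let $s:=y\sigma(t)$. By~\eqref{eq:rate}, an $(s,t)$-late
job $j$ has rate at least $\min\{u_jc(t),1\}/c(\tau)$ at every time
$\tau\leq t$. Hence $p_j\geq\sigma(t)\min\{u_jc(t),1\}$. Since
$p_j\leq u_js<u_jc(t)\sigma(t)$, the minimum must be one.
Lemma~\ref{lem:count} with $b=y$ gives
$N^*(y\sigma(t))\geq c(t)-y\geq y$.

For fixed $y>0$, the times with $c(t)\geq2y$ form an interval $[0,t_y)$,
possibly empty. We have shown that $N^*\geq y$ on $(0,y\sigma(t_y))$.
Measuring the area under $N^*$ by horizontal slices, we conclude that
\[
  \opt\geq\int_0^\infty y\,\sigma(t_y)\dd y
  =\int\frac1{c(t)}\int_0^{c(t)/2}y\dd y\dd t
  =\frac{I(c)}8. \qedhere
\]
\end{proof}

\end{document}
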